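\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
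\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{span}}

\title{Nilpotence indices of sums of two nilpotent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of subrings, Kegel's theorem, nilpotence, polynomial identities}

\begin{document}
\begin{abstract}
We study the nilpotence index of an associative ring $R=A+B$, where
$A$ and $B$ are subrings with $A^m=B^n=0$. Kegel proved in 1963 that
such a ring is nilpotent.

Our main result is that the index has no polynomial bound in $m$ and
$n$. Over every field, we construct finite-dimensional algebras
$R=A\oplus B$ with $A^n=B^n=0$ and with index at least
$n^{(1/2-o(1))\log n/\log\log n}$. The construction rests on a
criterion for realizing two filtrations of an algebra on a single
graded module. As a consequence, there is no polynomial degree bound
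in K\k{e}pczyk's theorem that a sum of two PI rings is PI.

We also show that $R^{mn}=0$ holds for all such sums precisely when
$\min(m,n)\leq2$. For $m=n=3$, it fails in an explicit algebra of
$12\times12$ matrices.
\end{abstract}
\maketitle

\section{Introduction}

Sums of subrings are the ring-theoretic counterpart of products of
subgroups, and the basic problem about them is to decide which
properties pass from the summands to the sum. Kegel proved that a sum
of two nilpotent subrings is nilpotent~\cite{Kegel63}; see
\cite{HS64,AK25} for other proofs and extensions. The theorem is
delicate. Over a field, every algebra embeds in a sum of three nilpotent
subalgebras~\cite{Bokut76}, and a sum of two locally nilpotent rings
need not be nil~\cite{Kelarev93}. On the positive side,
K\k{e}pczyk~\cite{Kep17} answered a question of Beidar and
Mikhalev~\cite{BM95} by showing that a sum of two rings with
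polynomial identities again satisfies a polynomial identity.

We study the quantitative problem left by Kegel's theorem: how large
can the nilpotence index of the sum be? For a nilpotent ring $R$, let
$\ind(R)$ be the least $d\geq1$ with $R^d=0$. For $m,n\geq1$, set
\begin{equation}\label{eq:nu}
 \nu(m,n)=\sup\{\ind(R):R=A+B,\ A^m=B^n=0\}.
\end{equation}
Here $A$ and $B$ are subrings of $R$, and $R=A+B$ means that every
element of $R$ is a sum of an element of $A$ and an element of $B$.
Neither summand is assumed to be an ideal.

The usual induction behind Kegel's theorem gives the exponential bound
$\nu(m,n)<\binom{m+n}{m}$ (Proposition~\ref{prop:kegel}). The natural
candidate for the true value is $mn$. This bound is immediate when one
summand is an ideal. It also holds when $R$ is spanned by a
multiplicatively closed subset of $A\cup B$, where it is a form of the
Erd\H{o}s--Szekeres theorem (Remark~\ref{rem:ES}). One is thus led to
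ask whether $R^{mn}=0$ always, and, failing this, whether $\nu$ has a
polynomial bound. We claim no credit for these questions, but we know
of no earlier example of index greater than $mn$. We answer both in
the negative.

The first question can be decided for every pair $(m,n)$ by explicit
examples.

\begin{mainproposition}\label{prop:A}
We have $\nu(m,n)=mn$ if and only if $\min(m,n)\leq2$. Moreover, for
$m\geq n\geq1$,
\[
 \nu(m,n)\geq\binom{n+2}{3}+(m-n)\left\lfloor\frac{(n+1)^2}{4}\right\rfloor.
\]
\end{mainproposition}

For instance, $\nu(3,3)\geq10$ and $\nu(10,10)\geq220$, against the
expected values $9$ and $100$. These examples grow cubically. Our main
theorem shows that no power of $n$ is enough.

\begin{maintheorem}\label{thm:B}
Over every field $\kk$, there are finite-dimensional algebras
$R_n=A_n\oplus B_n$, with subalgebras $A_n$ and $B_n$ satisfying
$A_n^n=B_n^n=0$, such that
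\[
 \ind(R_n)\geq n^{(1/2-o(1))\log n/\log\log n}
 \qquad\text{as }n\to\infty.
\]
In particular, $\nu(m,n)$ is not bounded by any polynomial in $m$ and $n$.
\end{maintheorem}

The examples are algebras of operators on a vector space graded by $n$
consecutive integers, with $A_n$ raising the degree and $B_n$ lowering
it. The difficulty is that every product of such operators must have
zero component of degree zero. We first solve a periodic version of
this problem, in which all degrees divisible by an integer $q$ are
forbidden. There the index can be doubled at the cost of replacing $q$
by $q+2$ (Proposition~\ref{prop:doubling}). A tensor product then
transfers the gain to the original problem. The doubling step uses the
following criterion, which makes no nilpotence assumption.

\begin{maintheorem}\label{thm:C}
Let $T$ be a $\kk$-algebra with a decreasing chain of subspaces
$(\Phi^i)_{i\in\ZZ}$ and an increasing chain of subspaces
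$(\Gamma_i)_{i\in\ZZ}$, each with union $T$. Suppose that
\[
 \Phi^i\Phi^j\subseteq\Phi^{i+j},\qquad
 \Gamma_i\Gamma_j\subseteq\Gamma_{i+j},\qquad
 \Phi^i\cap\Gamma_i=0
\]
for all $i,j\in\ZZ$. Then there is a faithful right $T$-module $E$,
with a vector space decomposition $E=\bigoplus_{c\in\ZZ}E_c$, such that
\[
 E_c\Phi^i\subseteq\bigoplus_{d\geq c+i}E_d,\qquad
 E_c\Gamma_i\subseteq\bigoplus_{d\leq c+i}E_d
\]
for all $c,i\in\ZZ$.
\end{maintheorem}

We next turn to polynomial identities. Under additional hypotheses on
the decomposition $R=A+B$, Felzenszwalb, Giambruno, and
Leal~\cite{FGL03} bounded the degree of an identity of $R$ in terms of
the degrees of identities of $A$ and $B$. In the generality of
K\k{e}pczyk's theorem, no such bound can be polynomial.

\begin{maincorollary}\label{cor:D}
Over every field, there are finite-dimensional algebras that are sums
of two subalgebras satisfying $x_1\cdots x_n=0$, and that satisfy no
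nonzero polynomial identity of degree less than
$n^{(1/2-o(1))\log n/\log\log n}$.
\end{maincorollary}

We do not determine the order of growth of $\nu(n,n)$, which lies
between the bound of Theorem~\ref{thm:B} and $4^n$.

Section~\ref{sec:upper} sets up notation and gives the upper bounds.
Section~\ref{sec:examples} constructs the explicit examples and proves
Proposition~\ref{prop:A}. Section~\ref{sec:periodic} proves
Theorem~\ref{thm:C} and applies it to the periodic problem.
Section~\ref{sec:lower} deduces Theorem~\ref{thm:B} and
Corollary~\ref{cor:D}, and Section~\ref{sec:questions} lists some open
questions.

\section{Upper bounds}\label{sec:upper}

\subsection{Rings and modules}
Rings and algebras are associative and need not have an identity. We
write $R^\sharp$ for the unital hull of $R$, which is $\ZZ1\oplus R$
for a ring and $\kk1\oplus R$ for a $\kk$-algebra. Modules are right
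modules, and linear operators are written on the right. For additive
subgroups $X$ and $Y$, the product $XY$ is the additive subgroup
generated by all $xy$. An empty product is the identity. The notation
$R=A\oplus B$ refers to the additive structure only. We put
$[n]=\{1,\ldots,n\}$. Note that $\nu(m,n)=\nu(n,m)$ and $\nu(m,1)=m$.

\begin{remark}\label{rem:ES}
Let $R=A+B$ with $A^m=B^n=0$, and suppose that $R$ is additively
generated by a multiplicatively closed set $X\subseteq A\cup B$. Then
$R^{mn}=0$, by Seidenberg's proof~\cite{Seid59} of the
Erd\H{o}s--Szekeres theorem~\cite{ES35}. Indeed, suppose that
$x_1\cdots x_{mn}\neq0$ with $x_i\in X$. For $0\leq t\leq mn$, let
$a_t$ be the largest number of consecutive blocks, each with product
in $A$, into which a final segment of $x_1,\ldots,x_t$ can be cut.
Define $b_t$ in the same way using $B$. Then $0\leq a_t<m$ and
$0\leq b_t<n$. If $s<t$, then $x_{s+1}\cdots x_t\in A\cup B$, so
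$a_t>a_s$ or $b_t>b_s$. The $mn+1$ pairs $(a_t,b_t)$ are therefore
distinct, which is impossible.
\end{remark}

\subsection{Kegel's theorem}
For completeness, we give a quantitative form of the theorem
of~\cite{Kegel63}.

\begin{proposition}[Kegel]\label{prop:kegel}
For all $m,n\geq1$, we have $\nu(m,n)\leq\binom{m+n}{m}-1$.
\end{proposition}
\begin{proof}
Put $f(m,n)=\binom{m+n}{m}-1$, and let $R=A+B$. We show that an
$R$-module $M$ with $MA^m=MB^n=0$ satisfies $MR^{f(m,n)}=0$. The
proposition is the case $M=R^\sharp$.

If $m=1$, then $MR^n=MB^n=0$, and the case $n=1$ is symmetric. Let
$m,n\geq2$ and put $U=MA^{m-1}$. Since $UA=0$, the submodule $UR$
equals $UB$, so it is annihilated by $B^{n-1}$. The quotient
$M/(U+UR)$ is annihilated by $A^{m-1}$, and $(U+UR)R\subseteq UR$.
Induction on $m+n$ completes the proof, because
$f(m,n)=f(m-1,n)+1+f(m,n-1)$.
\end{proof}

\subsection{The square-zero bound}

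\begin{proposition}\label{prop:square-zero}
If $R=A+B$ with $A^m=B^2=0$, then $R^{2m}=0$.
\end{proposition}
\begin{proof}
Put $M=R^\sharp$, $F^i=MA^i$, and $G=MB$. Thus $F^0=M$, $F^m=0$, and
$GB=0$. For $i,j\geq0$, let $M_{i,j}$ be the largest submodule of $M$
contained in $F^j\cap(F^i+G)$. We claim that
\begin{equation}\label{eq:two-step}
 M_{i,j}R\subseteq M_{i+1,j}+M_{i,j+1},\qquad
 M_{m,j}R\subseteq M_{m,j+1}.
\end{equation}
The second inclusion holds because $M_{m,j}\subseteq G$, so that
$M_{m,j}R=M_{m,j}A\subseteq F^{j+1}$. The first is trivial if $i<j$,
since then $M_{i,j}=M_{i+1,j}$.

Let $i\geq j$ and $w\in M_{i,j}$. Write $w=u+v$ with $u\in F^i$ and
$v\in G$. Then $v\in F^j$, and hence
\[
 uR\subseteq F^{i+1}+G,\qquad vR=vA\subseteq F^{j+1}.
\]
Since $wR\subseteq F^j\cap(F^i+G)$, it follows that
\[
 uR\subseteq wR+vR\subseteq F^j,\qquad
 vR\subseteq wR+uR\subseteq F^i+G.
\]
Both $uR$ and $vR$ are submodules, so $uR\subseteq M_{i+1,j}$ and
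$vR\subseteq M_{i,j+1}$. This proves~\eqref{eq:two-step}.

Starting from $M_{0,0}=M$, we find that $MR^d$ lies in the sum of the
$M_{i,j}$ with $i+j=d$ and $i\leq m$. For $d=2m$, each of these is
contained in $F^m=0$.
\end{proof}

\section{Split algebras and explicit examples}\label{sec:examples}

From now on, $\kk$ is an arbitrary field.

\subsection{Operators on graded spaces}
Let $V=\bigoplus_{c\in\ZZ}V_c$ be a nonzero graded vector space. Write
$\cE_d(V)$ for the space of operators that map $V_c$ into $V_{c+d}$
for every $c$. For an interval $I$, put
\[
 \cE_I(V)=\bigoplus_{d\in I\cap\ZZ}\cE_d(V),\qquad
 \cE(V)=\bigoplus_{d\in\ZZ}\cE_d(V).
\]
We use the abbreviations $\cE_{>0}$, $\cE_{<0}$, and $\cE_{\leq0}$. We
say that $V$ has \emph{width at most $k$} if it is finite dimensional
and its nonzero components lie in $k$ consecutive degrees.

\begin{definition}\label{def:split}
A finite-dimensional nilpotent subalgebra $R\subseteq\cE(V)$ is
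\emph{split} if it is the sum of
\[
 R_+=R\cap\cE_{>0}(V)\qquad\text{and}\qquad R_-=R\cap\cE_{<0}(V).
\]
Let $p(k)$ be the largest index of a split algebra on a space of width
at most $k$.
\end{definition}

On a space of width at most $k$, the subalgebras $R_+$ and $R_-$
satisfy $R_+^k=R_-^k=0$. Hence $p(k)\leq\nu(k,k)$, and $p(k)$ is
finite. The function $p$ is nondecreasing. Several split algebras can
be combined into one sum, with one algebra for each diagonal of an
$m\times n$ rectangle.

\begin{lemma}\label{lem:diagonals}
For $m\geq n\geq1$,
\[
 \nu(m,n)\geq2\sum_{k=1}^{n-1}p(k)+(m-n+1)p(n).
\]
\end{lemma}
\begin{proof}
For $2\leq d\leq m+n$, let $I_d=\{c\in[m]:d-c\in[n]\}$. Each of the
sizes $1,\ldots,n-1$ occurs twice among these intervals, and the size
$n$ occurs $m-n+1$ times. Choose a split algebra $R^{(d)}$ of index
$p(|I_d|)$ on a finite-dimensional space $V^{(d)}$ with degrees in
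$I_d$. On $V=\bigoplus_dV^{(d)}$, consider the block triangular algebra
\[
 R=\bigoplus_dR^{(d)}\oplus\bigoplus_{d<e}\Hom(V^{(d)},V^{(e)}).
\]
It is the direct sum of the subalgebras $A=R\cap\cE_{>0}(V)$ and
$B=R\cap\cE_{\leq0}(V)$. Give $V^{(d)}_c$ the two labels $c\in[m]$ and
$d-c\in[n]$. Elements of $A$ strictly increase the first label.
Elements of $B$ strictly increase the second: their diagonal blocks
lower $c$, and their other blocks raise $d$ without raising $c$. Thus
$A^m=B^n=0$.

In each $R^{(d)}$, choose a nonzero product $w_d$ of $p(|I_d|)-1$
factors. There are rank-one maps $z_d:V^{(d)}\to V^{(d+1)}$ with
$w_2z_2w_3\cdots z_{m+n-1}w_{m+n}\neq0$. This product has
$\sum_dp(|I_d|)-1$ factors from $R$.
\end{proof}

Strictly upper triangular $k\times k$ matrices give $p(k)\geq k$, and
the lemma then gives $\nu(m,n)\geq mn$. We now realize a much larger
triangular algebra in the same width.

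\subsection{A cubic lower bound}

\begin{proposition}\label{prop:quadratic}
For every $k\geq1$, we have $p(k)\geq\lfloor(k+1)^2/4\rfloor$.
\end{proposition}
\begin{proof}
For $c\in[k]$, put $h_c=\min(c-1,k-c)$. Let $W_c$ have basis
$w_0,\ldots,w_{h_c}$, let $v_c=w_{h_c}$, and let $\lambda_c$ be the
functional with $\lambda_c(w_i)=1$ for all $i$. For $0\leq t\leq h_c$,
let $W_{c,t}$ be a copy of $W_c$, graded by the basis
\[
 u_{t,i}=\begin{cases}w_i,&i\leq t,\\w_i-w_{i-1},&i>t,\end{cases}
 \qquad\deg u_{t,i}=c+i-t.
\]
All these degrees lie in $[k]$. On $W_{c,t}$, the functional
$\lambda_c$ vanishes in degrees greater than $c$, and
$v_c=\sum_{i\geq t}u_{t,i}$ has components only in degrees at least $c$.

Order the pairs $(c,t)$ lexicographically, and let $V$ be the direct
sum of the $W_{c,t}$. For $\alpha=(c,s)<\beta=(c',t)$, define
$e_{\alpha\beta}:W_{c,s}\to W_{c',t}$ by
\[
 w\,e_{\alpha\beta}=\begin{cases}w,&c=c',\\
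 \lambda_c(w)v_{c'},&c<c',\end{cases}
\]
and extend it by zero to $V$. If $c<c'$, this operator raises degrees,
by the preceding paragraph. If $c=c'$, it lowers degrees: the vector
$u_{s,i}$ lies in $\Span(w_0,\ldots,w_i)=\Span(u_{t,0},\ldots,u_{t,i})$,
and $c+i-t<c+i-s$.

Since $\lambda_c(v_c)=1$, we have
$e_{\alpha\beta}e_{\beta\gamma}=e_{\alpha\gamma}$, and all other
products vanish. The $e_{\alpha\beta}$ therefore span a split algebra
isomorphic to the algebra of strictly upper triangular matrices of size
\[
 \sum_{c=1}^k(h_c+1)=\sum_{c=1}^k\min(c,k+1-c)
 =\left\lfloor\frac{(k+1)^2}{4}\right\rfloor.
\]
This size is its index.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Summing the identity
$\lfloor k^2/4\rfloor+\lfloor(k+1)^2/4\rfloor=\binom{k+1}{2}$ over
$k\in[n]$ gives
\[
 2\sum_{k=1}^{n-1}\left\lfloor\frac{(k+1)^2}{4}\right\rfloor
 +\left\lfloor\frac{(n+1)^2}{4}\right\rfloor=\binom{n+2}{3}.
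\]
Lemma~\ref{lem:diagonals} and Proposition~\ref{prop:quadratic} now give
the stated lower bound. For $n\leq2$ it equals $mn$, and it is attained
by Proposition~\ref{prop:square-zero} and the equality $\nu(m,1)=m$.
For $n\geq3$ it exceeds $mn$, because $\binom{n+2}{3}>n^2$ and
$\lfloor(n+1)^2/4\rfloor\geq n$.
\end{proof}

\begin{remark}[The smallest example]\label{rem:small}
For $k=3$, the space above has a basis $e_1,f_2,f_3,g_1,g_2,h_3$, where
subscripts denote degrees. The algebra is generated by the operators
\[
 x:e_1\mapsto f_2+f_3,\qquad
 y:f_2\mapsto g_1,\ f_3\mapsto g_2-g_1,\qquad
 z:g_1\mapsto h_3,\ g_2\mapsto h_3,
\]
which annihilate the remaining basis vectors. Here $y$ lowers degrees,
while $x$, $z$, and
\[
 xy:e_1\mapsto g_2,\qquad yz:f_2\mapsto h_3,\qquad xyz:e_1\mapsto h_3
\]
raise them. The degree-zero terms of $xy$ and $yz$ cancel. With
$m=n=3$, Lemma~\ref{lem:diagonals} produces an algebra on a space of
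dimension $1+2+6+2+1=12$ with $A^3=B^3=0$ and $R^9\neq0$.
\end{remark}

For equal indices, Propositions~\ref{prop:A} and~\ref{prop:kegel} give
the following values.
\begin{center}
\begin{tabular}{crrr}
\toprule
$n$ & $n^2$ & $\nu(n,n)\geq$ & $\nu(n,n)\leq$\\
\midrule
3 & $9$ & $10$ & $19$\\
4 & $16$ & $20$ & $69$\\
5 & $25$ & $35$ & $251$\\
10 & $100$ & $220$ & $184\,755$\\
\bottomrule
\end{tabular}
\end{center}

\section{Filtrations and periodic splittings}\label{sec:periodic}

\subsection{A realization criterion}
We prove Theorem~\ref{thm:C} by adjoining free generators until every
vector decomposes. This is the pattern of classical embedding theorems,
such as Bokut's~\cite{Bokut76}. The last step is the standard passage
from two opposite filtrations to a grading~\cite[\S1.2]{Deligne71}.

Let $T$, $\Phi$, and $\Gamma$ satisfy the hypotheses of
Theorem~\ref{thm:C}. Extend both chains to $T^\sharp$ by adding $\kk1$
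to $\Phi^i$ for $i\leq0$ and to $\Gamma_i$ for $i\geq0$. In this
subsection, $\Phi$ and $\Gamma$ denote the extended chains. They still
satisfy the two multiplicative conditions, and
\begin{equation}\label{eq:intersection}
 \Phi^0\cap\Gamma_0=\kk1,\qquad \Phi^i\cap\Gamma_i=0\quad(i\neq0).
\end{equation}

\begin{definition}\label{def:admissible}
An \emph{admissible module} is a $T$-module $E$ with a decreasing chain
of subspaces $(F^c)_{c\in\ZZ}$ and an increasing chain of subspaces
$(G_c)_{c\in\ZZ}$, each with union $E$, such that
\[
 F^c\Phi^i\subseteq F^{c+i},\qquad
 G_c\Gamma_i\subseteq G_{c+i},\qquad
 F^{c+1}\cap G_c=0
\]
for all $c,i$. An admissible module $(\widetilde E,\widetilde F,\widetilde G)$
\emph{extends} $(E,F,G)$ if $E$ is a submodule of $\widetilde E$,
$F^c\subseteq\widetilde F^c$, and $G_c\subseteq\widetilde G_c$ for all $c$.
\end{definition}

\begin{lemma}\label{lem:extension}
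Let $(E,F,G)$ be admissible, and let $y\in E$ and $e\in\ZZ$. There is
an admissible extension with $y\in\widetilde F^{e+1}+\widetilde G_e$.
\end{lemma}
\begin{proof}
We may assume that $y\notin F^{e+1}+G_e$. Let
$\widetilde E=E\oplus gT^\sharp$, where $g$ is a free generator, and put
\[
 \widetilde F^{c+1}=F^{c+1}+g\Phi^{c-e},\qquad
 \widetilde G_c=G_c+(y-g)\Gamma_{c-e}.
\]
Since also $\widetilde E=E\oplus(y-g)T^\sharp$, each chain has union
$\widetilde E$. The two multiplicative conditions are clear, and
$y=g+(y-g)\in\widetilde F^{e+1}+\widetilde G_e$.

Consider an element of $\widetilde F^{c+1}\cap\widetilde G_c$, say
\[
 u+gr=v+(y-g)s,\qquad
 u\in F^{c+1},\quad v\in G_c,\quad r\in\Phi^{c-e},\quad s\in\Gamma_{c-e}.
\]
Comparing components in $gT^\sharp$ and in $E$ gives $r=-s$ and
$ys=u-v$. If $s\neq0$, then~\eqref{eq:intersection} shows that $c=e$
and that $s$ is a scalar. This gives $y\in F^{e+1}+G_e$, contrary to
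our assumption. Hence $r=s=0$ and $u=v\in F^{c+1}\cap G_c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The module $T^\sharp$, with $F=\Phi$ and $G=\Gamma$, is admissible
by~\eqref{eq:intersection}, since $1\notin\Phi^1$. The union of a chain
of admissible extensions is admissible. Applying
Lemma~\ref{lem:extension} by transfinite induction, we can therefore
extend any admissible module so that the conclusion of the lemma holds
for all of its vectors $y$ and all $e\in\ZZ$. Start with $T^\sharp$,
repeat this operation countably many times, and take the union. The
result is an admissible module $E\supseteq T^\sharp$ with
\[
 E=F^{c+1}\oplus G_c\qquad\text{for every }c\in\ZZ.
\]
It is faithful because it contains $T^\sharp$.

Put $E_c=F^c\cap G_c$. Then $F^c=E_c\oplus F^{c+1}$, so the sum of the
$E_c$ is direct. For $c\leq d$, we have $E_c\subseteq G_d$, and hence
$F^c\cap G_d=E_c\oplus(F^{c+1}\cap G_d)$. Since $F^{d+1}\cap G_d=0$,
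iteration gives
\[
 F^c\cap G_d=E_c\oplus E_{c+1}\oplus\cdots\oplus E_d.
\]
Both chains have union $E$, so $E=\bigoplus_cE_c$,
$F^c=\bigoplus_{d\geq c}E_d$, and $G_c=\bigoplus_{d\leq c}E_d$. The
required inclusions are now those of Definition~\ref{def:admissible}.
\end{proof}

\subsection{Periodically split algebras}

\begin{definition}\label{def:periodic}
Let $q\geq2$ be an integer and let $E$ be a graded vector space, possibly
of infinite dimension. A finite-dimensional nilpotent subalgebra
$R\subseteq\cE(E)$ is \emph{$q$-split} if it is the sum of the subspaces
\[
 R_j=R\cap\cE_{(jq,(j+1)q)}(E),\qquad j\in\ZZ.
\]
\end{definition}

The intervals are open, so elements of $R$ have no components of degree
divisible by $q$. The sum is direct. A product of elements of $R_i$ and
$R_j$ lies in $R$ and has degrees in $((i+j)q,(i+j+2)q)$. Therefore
\begin{equation}\label{eq:sectors}
 R_iR_j\subseteq R_{i+j}+R_{i+j+1}.
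\end{equation}

The module in Theorem~\ref{thm:C} may be infinite dimensional. The next
lemma replaces it by a space of controlled width.

\begin{lemma}\label{lem:width}
Let $N\geq2$. If there is a $q$-split algebra of index at least $N$,
then there is one on a space of width at most $qN$.
\end{lemma}
\begin{proof}
Let $R\subseteq\cE(E)$ be $q$-split with $R^{N-1}\neq0$. Choose a
homogeneous vector $v$ and elements $x_t\in R_{j_t}$ with
$vx_1\cdots x_{N-1}\neq0$. Shifting the grading, we may assume that
$\deg v=0$. For $0\leq t<N$, put $J_t=j_1+\cdots+j_t$, and let
$E^{(t)}$ be a copy of $E$ in which $E_c$ has degree $c-qJ_t$.

For $s<t$, regard the elements of
\[
 R^{(s,t)}=\bigoplus_{0\leq j<t-s}R_{J_t-J_s+j}
\]
as maps $E^{(s)}\to E^{(t)}$, extended by zero on the other copies. In
the new gradings, the summand indexed by $j$ has degrees in
$(jq,(j+1)q)$. By~\eqref{eq:sectors}, we have
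$R^{(s,t)}R^{(t,u)}\subseteq R^{(s,u)}$. Thus
$R'=\bigoplus_{s<t}R^{(s,t)}$ is a $q$-split algebra on
$\bigoplus_tE^{(t)}$.

Put $V^{(0)}=\kk v\subseteq E^{(0)}$. Inductively, let
$V^{(t)}\subseteq E^{(t)}$ be spanned by the homogeneous components of
the vectors in $\sum_{s<t}V^{(s)}R^{(s,t)}$. Each $V^{(t)}$ is finite
dimensional, with degrees between $0$ and $tq$. Hence
$V=\bigoplus_tV^{(t)}$ is a graded $R'$-stable subspace of width at most
$(N-1)q+1\leq qN$. The image of $R'$ in $\cE(V)$ is $q$-split. Its index
is at least $N$, because $x_t\in R^{(t-1,t)}$ and
$vx_1\cdots x_{N-1}\neq0$.
\end{proof}

\subsection{Doubling the index}
Joining two copies of an algebra in a block triangular matrix doubles
its index, but the corner block has components in the forbidden degrees.
Theorem~\ref{thm:C} allows us to remove them by changing the module.

\begin{proposition}\label{prop:doubling}
Let $N\geq2$. If there is a $q$-split algebra of index at least $N$,
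then there is a $(q+2)$-split algebra of index at least $2N$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:width}, we may take the given algebra $R$ to act on a
finite-dimensional space $V$. Consider
\[
 T=\begin{pmatrix}R&\cE(V)\\0&R\end{pmatrix}
 \subseteq
 U=\begin{pmatrix}\cE(V)&\cE(V)\\0&\cE(V)\end{pmatrix}.
\]
The algebra $T$ is finite dimensional and nilpotent. Let $w$ be a nonzero
product of $N-1$ elements of $R$, and choose $z\in\cE(V)$ with $wzw=w$.
Then $wzw$ is the corner entry of a product of $2N-1$ elements of $T$,
so $\ind(T)\geq2N$.

Let $U_{d,0}$ consist of the diagonal matrices with entries in
$\cE_d(V)$, and let $U_{d,1}$ be the copy of $\cE_d(V)$ in the corner.
These subspaces define a bigrading of the algebra $U$. Set
\[
 \varphi(d,s)=d+2\lfloor d/q\rfloor+s,\qquad
 \gamma(d,s)=d+2\lfloor d/q\rfloor+2,
\]
and
\[
 \Phi^i=T\cap\bigoplus_{\varphi(d,s)\geq i}U_{d,s},\qquad
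 \Gamma_i=T\cap\bigoplus_{\gamma(d,s)\leq i}U_{d,s}.
\]
The inequalities
\[
 \lfloor d/q\rfloor+\lfloor d'/q\rfloor
 \leq\lfloor(d+d')/q\rfloor
 \leq\lfloor d/q\rfloor+\lfloor d'/q\rfloor+1
\]
show that $\varphi$ is superadditive and $\gamma$ is subadditive. Hence
$\Phi^i\Phi^j\subseteq\Phi^{i+j}$ and
$\Gamma_i\Gamma_j\subseteq\Gamma_{i+j}$. Moreover,
$\varphi(d,s)<\gamma(d,s)$ for $s\in\{0,1\}$, so
$\Phi^i\cap\Gamma_i=0$. Let $E$ be the faithful graded module given by
Theorem~\ref{thm:C}.

Since $R$ is $q$-split, $T$ is the sum of the subspaces
\[
 T_j=T\cap\bigoplus_{\lfloor d/q\rfloor=j}(U_{d,0}\oplus U_{d,1}).
\]
A nonzero component of an element of $T_j$ has bidegree $(jq+\delta,s)$
with $0\leq\delta<q$ and $(\delta,s)\neq(0,0)$. For this bidegree,
\[
 \varphi=j(q+2)+\delta+s>j(q+2),\qquad
 \gamma=j(q+2)+\delta+2<(j+1)(q+2).
\]
Thus $T_j$ acts on $E$ with degrees in $(j(q+2),(j+1)(q+2))$, and $T$ is
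$(q+2)$-split on $E$.
\end{proof}

\begin{corollary}\label{cor:exponential}
For every $t\geq1$, there is a $2t$-split algebra of index at least $2^t$
on a space of width at most $2t\cdot2^t$.
\end{corollary}
\begin{proof}
A nonzero operator of degree one on a two-dimensional space spans a
$2$-split algebra of index $2$. Apply Proposition~\ref{prop:doubling}
$t-1$ times, and then Lemma~\ref{lem:width}.
\end{proof}

\section{General lower bounds}\label{sec:lower}

\subsection{Superpolynomial growth}
A $q$-split algebra is split, but the width in
Corollary~\ref{cor:exponential} exceeds $2^t$, so the corollary alone
gives no useful bound on $p$. The gain comes from a tensor product, in
which the indices multiply while this width enters only as a summand.

\begin{proposition}\label{prop:recurrence}
For all $k,t\geq1$,
\[
 p\bigl(2t(k+2^t)\bigr)\geq2^t\,p(k).
\]
\end{proposition}
\begin{proof}
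Put $q=2t$, $N=2^t$, and $K=p(k)$. Let $S$ be a split algebra of index
$K$ on a space $V$ of width at most $k$. By
Corollary~\ref{cor:exponential}, there is a $q$-split algebra $R$ of
index at least $N$ on a space $E$ of width at most $qN$. Grade
$V\otimes E$ by placing $V_c\otimes E_e$ in degree $qc+e$. Its width is
at most $q(k-1)+qN\leq q(k+N)$.

Consider the algebra
\[
 P=S\otimes1+\cE(V)\otimes R.
\]
The second summand is a nilpotent ideal with nilpotent quotient, so $P$
is nilpotent. The operators in $S_+\otimes1$ raise degrees, and those in
$S_-\otimes1$ lower them. The operators in $\cE_d(V)\otimes R_j$ have
degrees in
\[
 \bigl((d+j)q,(d+j+1)q\bigr).
\]
This interval is positive if $d+j\geq0$ and negative otherwise. These
subspaces span $P$, so $P$ is split.

Let $w$ be a nonzero product of $K-1$ elements of $S$, and choose
$z\in\cE(V)$ with $wzw=w$. Choose $x_1,\ldots,x_{N-1}\in R$ with nonzero
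product. Then
\[
 (w\otimes1)(z\otimes x_1)(w\otimes1)\cdots(z\otimes x_{N-1})(w\otimes1)
 =w\otimes x_1\cdots x_{N-1}\neq0.
\]
The left side is a product of $N(K-1)+(N-1)=NK-1$ elements of $P$.
Therefore $\ind(P)\geq NK$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $L\geq5$ be an integer and put $s=\lceil\log_2(4L)\rceil$. Over every
field,
\[
 \log_2p(2^L)\geq\frac{(L-s)^2}{2s}.
\]
\end{theorem}
\begin{proof}
Note that $s\leq L$. Write $\ell(t)=\log_2p(2^t)\geq0$. Taking $k=2^t$ in
Proposition~\ref{prop:recurrence} gives $p(4t\cdot2^t)\geq2^tp(2^t)$.
For $1\leq t\leq L$, we have $4t\leq2^s$, and so
\[
 \ell(t+s)\geq\ell(t)+t.
\]
Apply this with $t=L-s,L-2s,\ldots$ as long as $t\geq1$. We obtain
\[
 \ell(L)\geq\sum_{i\geq1}\max(L-is,0)
 \geq\frac1s\int_s^L(L-x)\,dx=\frac{(L-s)^2}{2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R_n$ be a split algebra of index $p(n)$ on a space of width at most
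$n$, and put $A_n=(R_n)_+$ and $B_n=(R_n)_-$. Then $R_n=A_n\oplus B_n$
and $A_n^n=B_n^n=0$. Theorem~\ref{thm:growth}, with
$L=\lfloor\log_2n\rfloor$, gives
\[
 \log_2\ind(R_n)\geq\left(\frac12-o(1)\right)
 \frac{(\log_2n)^2}{\log_2\log_2n},
\]
which is the stated estimate.
\end{proof}

\subsection{Polynomial identities}
The usual staircase argument converts a long nonzero product into a
lower bound for the degrees of identities.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $R=A\oplus B$ be the algebra $R_n$ of Theorem~\ref{thm:B}, and put
$N=\ind(R)$. The matrix algebra $M_N(R)$ is the direct sum of $M_N(A)$
and $M_N(B)$, and both summands satisfy $x_1\cdots x_n=0$.

Suppose that $M_N(R)$ satisfies a nonzero identity of degree less than
$N$. By linearization, it satisfies a nonzero multilinear identity $f$
of some degree $d<N$. After renaming the variables, we may assume that
the coefficient $\alpha$ of $x_1\cdots x_d$ in $f$ is nonzero. Choose
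$r_1,\ldots,r_d\in R$ with $r_1\cdots r_d\neq0$, and substitute
$x_i=r_ie_{i,i+1}$, where the $e_{i,j}$ are matrix units. Every other
ordering of these elements has product zero. Thus $f$ takes the value
$\alpha r_1\cdots r_de_{1,d+1}\neq0$, a contradiction.
\end{proof}

\section{Further questions}\label{sec:questions}

The results above rule out polynomial bounds, but leave a wide range
for the growth of $\nu$.

\begin{question}
Does $\nu(n,n)$ grow exponentially, or is it bounded by
$n^{O(\log n)}$, or does its growth lie in between?
\end{question}

In the periodic problem, the index is at least exponential in the
period, by Corollary~\ref{cor:exponential}. Our construction loses this
rate through Lemma~\ref{lem:width}, which bounds the width only by a
multiple of the index. A width polynomial in $t$ in
Corollary~\ref{cor:exponential} would give $\nu(n,n)\geq2^{n^c}$ for
some $c>0$ and all large $n$.

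\begin{question}
Is $\nu(m,n)$ bounded by a linear function of $m$ for each fixed $n$?
In particular, is $\nu(m,3)=4m-2$ for $m\geq3$?
\end{question}

The lower bound $4m-2$ is the case $n=3$ of Proposition~\ref{prop:A},
and Proposition~\ref{prop:square-zero} gives linearity for $n=2$.

\begin{question}
Does the largest index of a $\kk$-algebra $A+B$ with $A^m=B^n=0$ depend
on the field $\kk$?
\end{question}

All the bounds proved here are independent of the field.

\begin{thebibliography}{FGL03}

\bibitem[AK25]{AK25}
Ryszard~R. Andruszkiewicz and Marek K\k{e}pczyk.
\newblock On rings which are sums of subrings.
\newblock Published online by Cambridge University Press, 21 February 2025.

\bibitem[BM95]{BM95}
K.~I. Beidar and A.~V. Mikhalev.
\newblock Generalized polynomial identities and rings which are sums of two
  subrings.
\newblock {\em Algebra and Logic}, 34:1--5, 1995.

\bibitem[Bok76]{Bokut76}
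L.~A. Bokut.
\newblock Embeddings into simple associative algebras.
\newblock {\em Algebra and Logic}, 15:73--90, 1976.

\bibitem[Del71]{Deligne71}
Pierre Deligne.
\newblock Th\'eorie de {Hodge}, {II}.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 40:5--57, 1971.

\bibitem[ES35]{ES35}
Paul Erd\H{o}s and George Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compositio Mathematica}, 2:463--470, 1935.

\bibitem[FGL03]{FGL03}
B.~Felzenszwalb, A.~Giambruno, and G.~Leal.
\newblock On rings which are sums of two {PI}-subrings: a combinatorial
  approach.
\newblock {\em Pacific Journal of Mathematics}, 209(1):17--30, 2003.

\bibitem[HS64]{HS64}
I.~N. Herstein and Lance Small.
\newblock Nil rings satisfying certain chain conditions.
\newblock {\em Canadian Journal of Mathematics}, 16:771--776, 1964.

\bibitem[Keg63]{Kegel63}
Otto~H. Kegel.
\newblock Zur {Nilpotenz} gewisser assoziativer {Ringe}.
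\newblock {\em Mathematische Annalen}, 149:258--260, 1963.

\bibitem[Kel93]{Kelarev93}
A.~V. Kelarev.
\newblock A sum of two locally nilpotent rings may be not nil.
\newblock {\em Archiv der Mathematik}, 60(5):431--435, 1993.

\bibitem[K\k{e}p17]{Kep17}
Marek K\k{e}pczyk.
\newblock A ring which is a sum of two {PI} subrings is always a {PI} ring.
\newblock {\em Israel Journal of Mathematics}, 221:481--487, 2017.

\bibitem[Sei59]{Seid59}
A.~Seidenberg.
\newblock A simple proof of a theorem of {Erd\H{o}s} and {Szekeres}.
\newblock {\em Journal of the London Mathematical Society}, 34:352, 1959.

\end{thebibliography}
\end{document}
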